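# The trapezoidal rule and the Gaussian chaos approximation for maxima of canonical U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hu proved that the maximum of $p$ canonical U-statistics of order two is close in law to the maximum of a joint Gaussian chaos, with a comparison error that is polylogarithmic in $p$. We give a short, elementary proof of a slightly stronger statement. No observation is replaced by a Gaussian variable. Instead we compare the sample sizes $m-1$ and $m$. The two normalized statistics regress linearly on each other with the same coefficient, so the trapezoidal rule gives an almost telescoping sum.

## 1. The result

### Setting

Let $n\ge2$ and $p\ge3$, and let $X,X',X_1,X_2,\dots$ be i.i.d. with law $P$. Let $h_1,\dots,h_p\in L^2(P^2)$ be symmetric and canonical, meaning that $\mathbb E h_j(x,X)=0$ for almost every $x$. Normalize so that $\mathbb E h_j(X,X')^2=1$. Put $h=(h_1,\dots,h_p)$ and

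$$
W_m=\binom m2^{-1/2}\sum_{1\le i<k\le m}h(X_i,X_k)\quad(m\ge2),\qquad M_n=\max_{j\le p}W_{n,j}.
$$

In applications $p$, $P$ and $h$ depend on $n$. Here they stay fixed while the auxiliary sample size $m$ varies.

Write $h_j=\sum_r\lambda_{jr}\,\phi_{jr}\otimes\phi_{jr}$ for the spectral expansion over the nonzero eigenvalues. For each $j$ the functions $\phi_{jr}$ are centered and orthonormal. Signs and ranks are arbitrary. Let $(Z_{jr})$ be a centered Gaussian family with $\mathbb E Z_{jr}Z_{ks}=\mathbb E\phi_{jr}(X)\phi_{ks}(X)$, and set

$$
Q_j=\frac1{\sqrt2}\sum_r\lambda_{jr}(Z_{jr}^2-1),\qquad M_Q=\max_{j\le p}Q_j,\qquad \ell_j(x)=\{\mathbb E h_j(x,X)^2\}^{1/2}.
$$

We write $d_{\rm K}$ and $d_{\rm L}$ for the Kolmogorov and Lévy distances, and $\omega_Y(u)=\sup_t\mathbb P(t<Y\le t+u)$. For vectors, $|x|=\max_j|x_j|$ and $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. In our results and proofs, $C$ denotes an absolute constant that may change from line to line.

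### The best previous result

Assume that for some $\alpha_h,\alpha_\ell\ge0$, all $j$, and all integers $k\ge2$,

$$
\|h_j(X,X')\|_k\le K_hk^{\alpha_h},\qquad \|\ell_j(X)\|_k\le K_\ell k^{\alpha_\ell}. \tag{A}
$$

Put $\varrho=\max\{1,\alpha_\ell+\frac12\}$ and $\varkappa=\max\{2,\alpha_h+1,\alpha_\ell+\frac32\}$, and define

$$
\Delta_n=(1+K_h+K_\ell)^3\log^2p\,\Big\{\frac{\log^{3\varrho}(np)}{\sqrt n}+\frac{\log^{3\varkappa}(np)}{n^2}\Big\},
$$

$$
r_{n,p}(\eta)=\sqrt{\frac{\log(p/\eta)}n}+\frac{\log(p/\eta)}n .
$$

The main approximation theorem of Cai and Hu [3, Theorem 2.5 and Proposition 2.3] states that under (A), for all $\varepsilon>0$ and $0<\eta<1$,

$$
\begin{aligned}
d_{\rm K}(M_n,M_Q)&\lesssim \Delta_n\varepsilon^{-3}+\omega_{M_Q}\big(C\{\varepsilon+r_{n,p}(\eta)\}\big)+\eta,\\
d_{\rm L}(M_n,M_Q)&\lesssim \Delta_n^{1/4}+r_{n,p}(\eta)+\eta .
\end{aligned}\tag{1}
$$

I know of no other proof of (1). Earlier quantitative chaos approximations [1, 10, 11] concern a single statistic. The high-dimensional results of [12, 13] have an ordinary Gaussian target.

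### What is new

**Theorem 1.** Let $q=\max\{3,\lfloor\log(np)\rfloor\}$, suppose that every $h_j$ is in $L^q(P^2)$, and put

$$
D_n=\log^2p\,\Big\{\frac{q^{3/2}}{\sqrt n}\max_j\|\ell_j(X)\|_q^3+\frac{q^3}{n^2}\max_j\|h_j(X,X')\|_q^3\Big\}.
$$

Then for all $t\in\mathbb R$ and $\varepsilon>0$,

$$
\mathbb P(M_Q\le t-\varepsilon)-CD_n\varepsilon^{-3}\le\mathbb P(M_n\le t)\le\mathbb P(M_Q\le t+\varepsilon)+CD_n\varepsilon^{-3}. \tag{2}
$$

Consequently,

$$
d_{\rm K}(M_n,M_Q)\le CD_n\varepsilon^{-3}+\omega_{M_Q}(\varepsilon),\qquad d_{\rm L}(M_n,M_Q)\le CD_n^{1/4}. \tag{3}
$$

**Theorem 1 implies (1).** If $np\ge21$, then $q\le\log(np)$, and (A) gives

$$
D_n\le\log^2p\,\Big\{K_\ell^3\frac{\log^{3(\alpha_\ell+1/2)}(np)}{\sqrt n}+K_h^3\frac{\log^{3(\alpha_h+1)}(np)}{n^2}\Big\}\le\Delta_n .
$$

If $np\le20$, then (1) is trivial. Indeed $\Delta_n\ge1$, and $\mathbb EM_Q^2\le p\le10$ bounds $\omega_{M_Q}(1)$ below by an absolute constant.

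The terms $r_{n,p}(\eta)$ and $\eta$ in (1) are therefore unnecessary. For uniformly bounded normalized kernels, the Lévy bound now tends to zero when $\log p=o(n^{1/7})$, whereas (1) needs $\log p=o(n^{1/10})$.

The main contribution is the proof. The argument of [3], as outlined in its introduction, has five parts:

1. approximate all kernels on a common sequence of finite $\sigma$-fields, to obtain finite-dimensional scores;
2. replace the scores by Gaussian vectors, block by block;
3. control the replacement error by scalar and Hilbert-space Rosenthal inequalities;
4. relate the resulting Gaussian pair sum to the chaos;
5. pass to the limit in the partition, using the uniformity of the estimates.

Our proof needs no partitions, Gaussian replacement, Hilbert-space inequality or Gaussian pair sum. Section 2 bounds the distance between $W_n$ and $W_N$ for every $N>n$, working only with the statistics $W_m$ themselves. The bound involves one moment of a conditionally i.i.d. sum. Eigenfunctions and Gaussian variables appear only in the textbook fact that $W_N\Rightarrow Q$, for which no rate is needed.

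Section 3 proves the standard facts we use and completes the proof of Theorem 1. Section 4 recovers the phase-transition theorems of [3]. The structured anti-concentration and bootstrap results of [3] are separate and are not treated here.

**Origin of the ideas.** Obtaining a rate by showing that expectations form a Cauchy sequence in the sample size is an idea of Götze [7]; see also Götze, Naumov and Ulyanov [8]. Their scheme varies weights attached to the observations, and [8, Theorem 2.1] assumes bounds on mixed derivatives of order six and higher. We use no weights and only three derivatives.

The regression identities below are the classical forward and reverse martingale properties of U-statistics [9, 2]. They resemble the linearity condition in Stein's method [6]. Combining a forward and a backward expansion is in the spirit of Lyons and Zheng [14]. I have not found Proposition 2 or its proof in the literature.

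## 2. Adding one observation

For $m\ge2$ put

$$
L_m=\frac1{\sqrt{m-1}}\sum_{i<m}h(X_i,X_m),\qquad s_m=\sqrt{\frac2m},\qquad c_m=\sqrt{1-s_m^2}.
$$

**Proposition 2.** Suppose that $R:=\sup_{m\ge n}\|L_m\|_3<\infty$. Let $f\in C^3(\mathbb R^p)$ satisfy $|f'''(x)[u,v,w]|\le B|u||v||w|$ for all $x,u,v,w$. Then for every $N>n$,

$$
|\mathbb Ef(W_N)-\mathbb Ef(W_n)|\le\frac{7BR^3}{\sqrt n}.
$$

*Proof.* We may take $B=1$. By canonicity, terms of $W_m$ indexed by different pairs are orthogonal, so all the $W_m$ have the same second moments. Subtracting a quadratic form from $f$, we may therefore assume that $f''(0)=0$. Then $|f''(x)[v,v]|\le|x||v|^2$.

**Step 1: two regressions.** Separating the terms that contain $X_m$ gives, with $W_1=0$,

$$
W_m=c_mW_{m-1}+s_mL_m. \tag{4}
$$

Moreover,

$$
\mathbb E[L_m\mid X_1,\dots,X_{m-1}]=0,\qquad \mathbb E[L_m\mid W_m]=s_mW_m. \tag{5}
$$

The first identity is canonicity. For the second, symmetry shows that all $\binom m2$ terms of $W_m$ have the same conditional mean given $W_m$, and $s_mL_m$ consists of a fraction $2/m=s_m^2$ of these terms. For $m\ge3$, (4) and (5) yield

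$$
\mathbb E[W_m\mid W_{m-1}]=c_mW_{m-1},\qquad \mathbb E[W_{m-1}\mid W_m]=c_mW_m. \tag{6}
$$

By (5) and Jensen's inequality, $\|W_m\|_3\le R/s_m$ for $m\ge n$. This crude bound will suffice. It also justifies the expectations and differentiations below.

**Step 2: the trapezoidal rule.** Put

$$
\gamma_m=1-c_m\le s_m^2,\qquad b_m=\mathbb Ef'(W_m)[W_m].
$$

For $m>n$ let $g(t)=\mathbb Ef\big(W_{m-1}+t(W_m-W_{m-1})\big)$. By (6),

$$
g'(0)=-\gamma_mb_{m-1},\qquad g'(1)=\gamma_mb_m.
$$

By (4), $\|W_m-W_{m-1}\|_3\le s_mR+\gamma_mR/s_{m-1}\le2s_mR$, so $|g'''|\le8s_m^3R^3$. The trapezoidal rule

$$
g(1)-g(0)=\tfrac12\{g'(0)+g'(1)\}-\tfrac12\int_0^1t(1-t)g'''(t)\,dt
$$

now gives

$$
\Big|\mathbb Ef(W_m)-\mathbb Ef(W_{m-1})-\frac{\gamma_m}2(b_m-b_{m-1})\Big|\le\frac23s_m^3R^3. \tag{7}
$$

**Step 3: summation.** Let $m\ge n$. Since $W_m-s_mL_m$ is a function of $X_1,\dots,X_{m-1}$, the two identities in (5) give

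$$
\begin{aligned}
b_m&=\frac1{s_m}\mathbb E\big\{f'(W_m)-f'(W_m-s_mL_m)\big\}[L_m]\\
&=\int_0^1\mathbb Ef''(W_m-ts_mL_m)[L_m,L_m]\,dt .
\end{aligned}
$$

By Hölder's inequality, $|b_m|\le(s_m^{-1}+s_m/2)R^3\le\frac32R^3\gamma_m^{-1/2}$. The sequence $\gamma_m$ decreases, so summation by parts gives

$$
\begin{aligned}
\Big|\sum_{m=n+1}^N\gamma_m(b_m-b_{m-1})\Big|
&\le\gamma_{n+1}|b_n|+\sum_{m=n+1}^{N-1}(\gamma_m-\gamma_{m+1})|b_m|+\gamma_N|b_N|\\
&\le\frac32R^3\Big(\gamma_{n+1}^{1/2}+\int_0^{\gamma_{n+1}}\frac{dx}{\sqrt x}\Big)\le\frac92s_nR^3 .
\end{aligned}
$$

Also $\sum_{m>n}s_m^3\le4s_n$. Summing (7) over $n<m\le N$ gives the bound $(\frac94+\frac83)s_nR^3\le7R^3/\sqrt n$. $\square$

## 3. Proof of Theorem 1

It remains to bound $R$, let $N\to\infty$, and choose $f$. All three steps are standard.

### 3.1 The bound on $R$

We use a form of Rosenthal's inequality [16, 15].

**Lemma 3.** Let $q\ge3$, let $Y_1,\dots,Y_k\in L^q$ be i.i.d. centered real variables, and let $S=Y_1+\dots+Y_k$. Then

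$$
\|S\|_q\le3\sqrt{kq}\,\|Y_1\|_2+3qk^{1/q}\|Y_1\|_q .
$$

*Proof.* Put $S'=S-Y_k$ and $\psi(x)=|x|^{q-2}x$. By symmetry, the identity $\mathbb EY_k\psi(S')=0$, and the mean value theorem,

$$
\|S\|_q^q=k\,\mathbb E\big[Y_k\{\psi(S)-\psi(S')\}\big]\le kq\,\mathbb E\big[Y_k^2(|S'|+|Y_k|)^{q-2}\big].
$$

For $a,b\ge0$ we have $a+b\le(1+1/q)\max\{a,qb\}$, and hence $(a+b)^{q-2}\le e\{a^{q-2}+(qb)^{q-2}\}$. Jensen's inequality gives $\|S'\|_{q-2}\le\|S'\|_q\le\|S\|_q$. By independence,

$$
\|S\|_q^q\le ekq\,\|Y_1\|_2^2\,\|S\|_q^{q-2}+ekq^{q-1}\|Y_1\|_q^q .
$$

One of the two terms on the right is at least half the left side. Either case gives the claim, because $(2e)^{1/q}\le\sqrt{2e}<3$. $\square$

Take $q$ as in Theorem 1. Given $X_m$, the variables $h_j(X_i,X_m)$ with $i<m$ are i.i.d. and centered, with variance $\ell_j(X_m)^2$. Apply Lemma 3 conditionally on $X_m$, and then take the $L^q$ norm in $X_m$:

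$$
\|L_{m,j}\|_q\le3\sqrt q\,\|\ell_j(X)\|_q+3q(m-1)^{1/q-1/2}\|h_j(X,X')\|_q .
$$

We have $(np)^{1/q}\le e^{4/3}$. Hence, for $m\ge n$,

$$
(m-1)^{1/q-1/2}\le(n-1)^{1/q-1/2}\le\frac C{\sqrt n},
$$

$$
\|L_m\|_3\le p^{1/q}\max_j\|L_{m,j}\|_q\le C\max_j\|L_{m,j}\|_q .
$$

Cubing gives

$$
\frac{R^3\log^2p}{\sqrt n}\le CD_n. \tag{8}
$$

### 3.2 The limit

For fixed kernels, $W_N\Rightarrow Q=(Q_1,\dots,Q_p)$ as $N\to\infty$. We recall the classical proof [17, §5.5.2]. Let a superscript $(d)$ mean that only the terms with $r\le d$ are kept. The multivariate central limit theorem and the law of large numbers give, jointly in $j$,

$$
W^{(d)}_{N,j}=\sum_{r\le d}\frac{\lambda_{jr}}{\sqrt{2N(N-1)}}\Big\{\Big(\sum_{i\le N}\phi_{jr}(X_i)\Big)^2-\sum_{i\le N}\phi_{jr}(X_i)^2\Big\}\ \Rightarrow\ Q_j^{(d)} .
$$

Both $\mathbb E(W_{N,j}-W_{N,j}^{(d)})^2$ and $\mathbb E(Q_j-Q_j^{(d)})^2$ equal $\sum_{r>d}\lambda_{jr}^2$. This does not depend on $N$ and tends to zero as $d\to\infty$, which proves the claim.

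Letting $N\to\infty$ in Proposition 2, we obtain, for every bounded $f$ satisfying its hypothesis,

$$
|\mathbb Ef(W_n)-\mathbb Ef(Q)|\le\frac{7BR^3}{\sqrt n}. \tag{9}
$$

### 3.3 The test function

We use the usual smooth maximum, as in [4]. Put $\beta=2\varepsilon^{-1}\log p$ and $F(x)=\beta^{-1}\log\sum_je^{\beta x_j}$. Then $\max_jx_j\le F(x)\le\max_jx_j+\varepsilon/2$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The function $f(x)=\chi\big((F(x)-t)/\varepsilon\big)$ satisfies

$$
\mathbf 1\{\max_jx_j\le t\}\le f(x)\le\mathbf 1\{\max_jx_j\le t+\varepsilon\}. \tag{10}
$$

Regard $u,v,w\in\mathbb R^p$ as random variables on $\{1,\dots,p\}$ with probabilities $\pi_j\propto e^{\beta x_j}$. Then $F'[u]$ is the mean of $u$, $F''[u,v]$ is $\beta$ times the covariance, and $F'''[u,v,w]$ is $\beta^2$ times the mixed third central moment. For $|u|,|v|,|w|\le1$, these are bounded in absolute value by $1$, $\beta$ and $2\beta^2$. By the chain rule, we can take

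$$
B=C(\varepsilon^{-3}+\beta\varepsilon^{-2}+\beta^2\varepsilon^{-1})\le C\varepsilon^{-3}\log^2p .
$$

Now (8) and (9) give $|\mathbb Ef(W_n)-\mathbb Ef(Q)|\le CD_n\varepsilon^{-3}$. Using (10) at $t$ and at $t-\varepsilon$ proves (2). The Kolmogorov bound in (3) is immediate, and the Lévy bound follows on taking $\varepsilon=(CD_n)^{1/4}$. $\blacksquare$

## 4. The Gaussian endpoint

For completeness we deduce the phase-transition bounds of [3]. The additional step is the known interpolation argument for Wiener functionals [13], written out for quadratic forms. No novelty is claimed for it.

Let $G$ be a centered Gaussian vector with the covariance of $W_n$. Put $M_G=\max_jG_j$ and $r_4=\min_j(\sum_r\lambda_{jr}^4)^{-1}$. We use one published result [5, Theorem 3]: for any centered Gaussian vector in $\mathbb R^p$ with unit variances, $\omega_{M_G}(\varepsilon)\le C\varepsilon\sqrt{\log p}$ for all $\varepsilon>0$.

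**Corollary 4.** We have $d_{\rm K}(M_Q,M_G)\le Cr_4^{-1/6}\log p$. Under the hypothesis of Theorem 1,

$$
d_{\rm K}(M_n,M_G)\le C\big\{D_n^{1/4}\log^{3/8}p+r_4^{-1/6}\log p\big\}.
$$

The first bound gives [3, Theorem 3.1]. The second gives [3, Theorem 3.2], since $D_n\le\Delta_n$ outside the trivial range $np\le20$.

*Proof.* Fix $d$ and choose an orthonormal basis of the span of $\{\phi_{jr}:j\le p,\ r\le d\}$. In this basis,

$$
Q_j^{(d)}=(\xi^\top A_j\xi-\operatorname{tr}A_j)/\sqrt2,
$$

where $\xi$ is standard normal and $A_j$ is symmetric with nonzero eigenvalues $\lambda_{jr}$, $r\le d$. Let $G^{(d)}$ be an independent centered Gaussian vector with the same covariances, namely $\operatorname{tr}(A_jA_k)$. Put $V_s=\sqrt s\,Q^{(d)}+\sqrt{1-s}\,G^{(d)}$.

For $f$ as in (10), Gaussian integration by parts in $\xi$ and in $G^{(d)}$ gives

$$
\frac d{ds}\mathbb Ef(V_s)=\frac12\sum_{j,k}\mathbb E\big[\partial_{jk}f(V_s)\,T_{jk}\big],\qquad T_{jk}=\xi^\top A_jA_k\xi-\operatorname{tr}(A_jA_k).
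$$

Since $\partial_jF=\pi_j$ and $\partial_{jk}F=\beta(\pi_j\mathbf 1_{j=k}-\pi_j\pi_k)$, we have $\sum_{j,k}|\partial_{jk}f|\le C\varepsilon^{-2}\log p$.

Diagonalizing the symmetric part of $A_jA_k$ shows that $T_{jk}$ has the law of $\sum_i\mu_i(\xi_i^2-1)$, where

$$
\sum_i\mu_i^2\le\operatorname{tr}(A_j^2A_k^2)\le(\operatorname{tr}A_j^4\,\operatorname{tr}A_k^4)^{1/2}\le r_4^{-1}.
$$

For $|a|\le\frac14$ we have $\mathbb Ee^{a(\xi_1^2-1)}=e^{-a}(1-2a)^{-1/2}\le e^{2a^2}$. Hence $\mathbb E\exp(\pm\sqrt{r_4}\,T_{jk}/4)\le e^{1/8}$, and Jensen's inequality gives $\mathbb E\max_{j,k}|T_{jk}|\le Cr_4^{-1/2}\log p$. Integrating over $s$ and letting $d\to\infty$, we obtain

$$
|\mathbb Ef(Q)-\mathbb Ef(G)|\le C\varepsilon^{-2}r_4^{-1/2}\log^2p .
$$

By (10) and Gaussian anti-concentration,

$$
d_{\rm K}(M_Q,M_G)\le C\varepsilon^{-2}r_4^{-1/2}\log^2p+C\varepsilon\sqrt{\log p}.
$$

Taking $\varepsilon=r_4^{-1/6}\sqrt{\log p}$ proves the first claim.

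It follows that $\omega_{M_Q}(\varepsilon)\le C\varepsilon\sqrt{\log p}+Cr_4^{-1/6}\log p$ for every $\varepsilon>0$. Insert this into (3), take $\varepsilon=D_n^{1/4}\log^{-1/8}p$, and use the triangle inequality. $\square$
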